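\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{observation}[thm]{Observation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\uU}{\mathcal{U}}
\newcommand{\uV}{\mathcal{V}}
\newcommand{\uW}{\mathcal{W}}
\newcommand{\uJ}{\mathcal{J}}
\newcommand{\eA}{\mathsf{A}}
\newcommand{\eB}{\mathsf{B}}
\newcommand{\eC}{\mathsf{C}}
\newcommand{\eD}{\mathsf{D}}
\newcommand{\eE}{\mathsf{E}}
\newcommand{\eP}{\mathsf{P}}
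\newcommand{\Spc}{\mathcal{S}}
\newcommand{\simp}{\mathbf{\Delta}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Dop}{\simp^{\op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\LPSh}{\widehat{\mathrm{PSh}}}
\newcommand{\icat}{$\infty$-category}
\newcommand{\icats}{$\infty$-categories}
\DeclareMathOperator{\Algd}{Algd}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Gph}{Gph}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{On lax tensor products of enriched $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A lax monoidal functor $F\colon \uV\times\uW\to\uU$ induces a tensor product of enriched \icats{}. This is known to preserve colimits in each variable when $F$ does so and is strong monoidal. We give necessary and sufficient conditions for an arbitrary lax monoidal $F$, both for tensoring with a single enriched \icat{} and for the tensor product as a whole. The same argument characterizes the exponentiable functors between \icats{} enriched in any presentably monoidal \icat{}.
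\end{abstract}

\tableofcontents

\section{Introduction}
Enriched categories can be multiplied as soon as their Hom objects can. Given a lax monoidal functor $F\colon\uV\times\uW\to\uU$, a $\uV$-category $\eA$ and a $\uW$-category $\eC$, there is a $\uU$-category $\eA\boxtimes_F\eC$ whose objects are pairs, with
\[ (\eA\boxtimes_F\eC)((x,c),(x',c'))\simeq F(\eA(x,x'),\eC(c,c')). \]
In the theory of Gepner and Haugseng \cite{GH} this formula defines a functor
\[ \boxtimes_F\colon\Algd(\uV)\times\Algd(\uW)\to\Algd(\uU) \]
on \emph{algebroids}, that is, on enriched \icats{} that need not be complete. Completing the result gives a functor $\otimes_F\colon\Cat(\uV)\times\Cat(\uW)\to\Cat(\uU)$.

Call a monoidal \icat{} \emph{cocompletely monoidal} if it has small colimits and its tensor product preserves them in each variable. For such $\uU,\uV,\uW$, Haugseng \cite[\S9]{Hau} proved that $\boxtimes_F$ and $\otimes_F$ preserve colimits in each variable provided that $F$ does so and is \emph{strong} monoidal. Reutter and Zetto \cite[Theorem 8.15]{RZ} gave another proof for presentable bases, and closedness of the tensor product is also treated by Heine \cite[\S4.3]{Heine}. The strong monoidal case leaves out several natural constructions:
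\begin{itemize}
\item The cartesian product of $\uV$-\icats{} comes from $F=\times$, which is usually only lax monoidal when $\uV$ is not cartesian monoidal.
\item A duoidal structure on $\uV$ \cite{Torii} gives a monoidal structure on $\Algd(\uV)$, as remarked in \cite[\S3]{Hau}, and here $F$ is lax by definition.
\item Pullback along an enriched functor is given by a similar formula, with fibre products of Hom objects in place of $F$.
\end{itemize}
Each of these can fail to preserve colimits even when the corresponding operation on Hom objects preserves them. In this paper we find the exact obstruction. Our first result makes no assumption on $F$, $\uV$ or $\eA$.

\begin{introthm}\label{thmA}
  Let $\uV$ be a monoidal \icat{}, let $\uW$ and $\uU$ be cocompletely monoidal, and let $F\colon\uV\times\uW\to\uU$ be lax monoidal. For $\eA\in\Algd(\uV)$ the following are equivalent:
  \begin{enumerate}[(i)]
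  \item $\eA\boxtimes_F-\colon\Algd(\uW)\to\Algd(\uU)$ preserves colimits.
  \item $\eA\otimes_F-\colon\Cat(\uW)\to\Cat(\uU)$ preserves colimits.
  \item For all $x,z\in\eA$ the functor $F(\eA(x,z),-)$ preserves colimits, and for all $w,w'\in\uW$ the composition map
  \[ \int^{y}F(\eA(x,y),w)\otimes F(\eA(y,z),w')\to F(\eA(x,z),w\otimes w') \]
  is an equivalence. The coend is taken over the $\uU$-algebroid with Homs $F(\eA(y,y'),\one)$.
  \end{enumerate}
\end{introthm}

For the tensor product as a whole we obtain a condition on $F$ alone. Put $R=F(\one,\one)$, which is an associative algebra in $\uU$. Given $\bfv=(v_1,\dots,v_n)$ in $\uV$ and $w,w'\in\uW$, write $v_{i,j}=v_{i+1}\otimes\cdots\otimes v_j$. The lax monoidal structure gives a cube $Q_n(\bfv;w,w')$ in $\uU$, indexed contravariantly by the subsets of $\{0,\dots,n\}$ (Construction~\ref{con:cube}). Its value at $\emptyset$ is $F(v_{0,n},w\otimes w')$, and its value at $\{s_0<\dots<s_k\}$ is
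\begin{equation}\label{eq:cube}
  F(v_{0,s_0},w)\otimes_R F(v_{s_0,s_1},\one)\otimes_R\cdots\otimes_R F(v_{s_{k-1},s_k},\one)\otimes_R F(v_{s_k,n},w').
\end{equation}
Exchanging the two variables of $F$ gives cubes $Q^t_n(\bfw;v,v')$.

\begin{introthm}\label{thmB}
  Let $\uU,\uV,\uW$ be cocompletely monoidal and let $F\colon\uV\times\uW\to\uU$ be lax monoidal. The following are equivalent:
  \begin{enumerate}[(i)]
  \item $\boxtimes_F$ preserves colimits in each variable.
  \item $\otimes_F$ preserves colimits in each variable.
  \item $F$ preserves colimits in each variable, and all cubes $Q_n$ and $Q_n^t$ with $n\le2$ are cocartesian.
  \end{enumerate}
\end{introthm}

If $F$ is strong monoidal then the cubes are constant, and we recover Haugseng's theorem, which is not used in our proof. The condition also holds for functors that are not strong (Example~\ref{ex:q}), and the bound $n\le 2$ cannot be lowered (Example~\ref{ex:sharp}).

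Both results are deduced from a criterion for functors that act ``one Hom object at a time'' (Theorem~\ref{thm:main}). This also applies to pullbacks. For an enriched functor $p\colon\eA\to\eB$ and a map $w\to\eB(px,py)$, write $\eA(x,y)_w=\eA(x,y)\times_{\eB(px,py)}w$. For $b\in\eB$, let $\eA_b$ be the fibre of $p$: the algebroid on the objects over $b$ with Homs $\eA(y,y')\times_{\eB(b,b)}\one$.

\begin{introthm}\label{thmC}
  Let $\uV$ be presentably monoidal. A morphism $p\colon\eA\to\eB$ is exponentiable in $\Cat(\uV)$ if and only if the following hold for all $x,z\in\eA$:
  \begin{enumerate}[(a)]
  \item The morphism $\eA(x,z)\to\eB(px,pz)$ is exponentiable in $\uV$.
  \item For all $b\in\eB$, $w\to\eB(px,b)$ and $w'\to\eB(b,pz)$, composition gives an equivalence
  \[ \int^{y\in\eA_b}\eA(x,y)_w\otimes\eA(y,z)_{w'}\xrightarrow{\ \sim\ }\eA(x,z)_{w\otimes w'}. \]
  \end{enumerate}
\end{introthm}

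Conditions of this shape go back to Giraud \cite{Giraud} and Conduch\'e \cite{Conduche}. For $\uV=\Spc$, Theorem~\ref{thmC} is due to Lurie \cite[\S B.3]{HA} and Ayala--Francis \cite{AF}. For $\uV$ a quantale it is due to Clementino, Hofmann and Stubbe \cite{CH,CHS}, and our two conditions are modelled on theirs. Stubbe and Yu \cite{SY} proved the case of Theorem~\ref{thmB} where $F$ is the meet in a quantale. The papers \cite{CHS,SY} also allow quantaloids, whereas we only consider bases with one object. In a different direction, Blom, Loubaton and Ruit \cite{BLR} give a Conduch\'e criterion for operad-like structures over algebraic patterns.

\subsection*{Overview}
We collect what we need about free algebroids in \S\ref{sec:algd}, and use it in \S\ref{sec:tri} to compute two kinds of colimits explicitly. Like \cite{Hau}, we also rely on Segal presheaves, which are the subject of \S\ref{sec:seg}. The general criterion is proved for algebroids in \S\ref{sec:main} and for complete algebroids in \S\ref{sec:complete}. Theorems~\ref{thmA} and~\ref{thmB} follow in \S\ref{sec:tens}. In \S\ref{sec:normal} we examine the case $F(\one,\one)\simeq\one$ and give examples, and \S\ref{sec:exp} contains the proof of Theorem~\ref{thmC}.

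\subsection*{Notation}
The \icat{} of spaces is $\Spc$, monoidal units are denoted $\one$, and initial objects $\emptyset$. Preservation of colimits always refers to small colimits. A cube is \emph{cocartesian} if it is a colimit diagram. Throughout, $\uU$ and $\uW$ are cocompletely monoidal.

\section{Algebroids and free resolutions}\label{sec:algd}
In this section we describe colimits of algebroids in terms of free ones.

\begin{defn}
  For a space $X$, let $\Dop_X\to\Dop$ be the left fibration whose fibre at $[n]$ is the space $X^{n+1}$ of lists $(x_0,\dots,x_n)$. An \emph{algebroid} $\eE$ in $\uU$ with space of objects $X$ is a $\Dop_X$-algebra in $\uU$ \cite[\S4]{GH}. These form a cartesian fibration $\ob\colon\Algd(\uU)\to\Spc$, whose cartesian morphisms are the fully faithful ones. We write $\eE|_Y$ for the restriction of $\eE$ to $Y\subseteq X$.

  A \emph{graph} on $X$ is a functor $X\times X\to\uU$. Graphs also form a cartesian fibration $\Gph(\uU)\to\Spc$. The forgetful functor $G\colon\Algd(\uU)\to\Gph(\uU)$ is conservative and preserves cartesian morphisms.
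\end{defn}

\begin{notation}
  For $x,z\in X$, let $\Path(x,z)$ be the \icat{} of active morphisms to $(x,z)$ in $\Dop_X$. An object is a list $\pi=(y_0,\dots,y_m)$, $m\ge0$, with identifications $y_0\simeq x$ and $y_m\simeq z$. The morphisms out of $\pi$ correspond to the endpoint-preserving maps $[l]\to[m]$. For a graph $\Gamma$ we put
  \[ \Gamma(\pi)=\Gamma(y_0,y_1)\otimes\cdots\otimes\Gamma(y_{m-1},y_m), \]
  which defines a functor on the underlying space $\Path(x,z)^{\simeq}$. For an algebroid, cocartesian transport in $\uU^\otimes$ extends this to a functor on all of $\Path(x,z)$.
\end{notation}

\begin{propn}[{\cite[\S\S A.4--A.5]{GH}}]\label{prop:GH}
  The fibre of $\Algd(\uU)$ over a space $X$ has sifted colimits, and $G$ preserves them. On this fibre $G$ has a left adjoint $\Fr$, and the unit and composition maps induce equivalences
  \[ \colim_{\pi\in\Path(x,z)^\simeq}\Gamma(\pi)\xrightarrow{\ \sim\ }\Fr(\Gamma)(x,z). \]
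\end{propn}

\begin{observation}\label{obs:res}
  By \cite[Proposition 7.3.2.6]{HA} the fibrewise adjoints assemble to a left adjoint $\Fr\colon\Gph(\uU)\to\Algd(\uU)$ over $\Spc$. Every algebroid $\eE$ therefore has a functorial resolution $\eE_\bullet\to\eE$ in the fibre over $\ob\eE$, with
  \[ \eE_k=\Fr(\Gamma_k\eE),\qquad \Gamma_k\eE=(G\Fr)^kG\eE. \]
  This is $G$-split, so $|\eE_\bullet|\simeq\eE$ in the fibre. The same then holds in $\Algd(\uU)$, because the inclusion of a fibre of a cartesian fibration preserves weakly contractible colimits.
\end{observation}

\begin{lemma}\label{lem:colim}
  The \icat{} $\Algd(\uU)$ has small colimits, given by
  \[ \colim_i\eE^i\simeq\big|\colim_i\eE^i_\bullet\big|,\qquad \colim_i\eE^i_k\simeq\Fr\big(\colim_i\Gamma_k\eE^i\big), \]
  where the realization is computed on Hom objects. They are preserved by $\ob$, and by composition with any colimit-preserving monoidal functor between cocompletely monoidal \icats{}.
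\end{lemma}
\begin{proof}
  A diagram of graphs $\Gamma^i$ on spaces $X^i$ has a colimit: its space of vertices is $X=\colim_i X^i$, and it is the colimit of the left Kan extensions of the $\Gamma^i$ to $X\times X$. As $\Fr$ is a left adjoint, $\colim_i\eE^i_k$ exists and is given by the second formula. For varying $k$ these algebroids form a simplicial object in the fibre over $\colim_i\ob\eE^i$. Its realization is a colimit of the $\eE^i$ by Observation~\ref{obs:res}. On Hom objects this description involves only small colimits and tensor products, which gives the last claim.
\end{proof}

\section{Colimits of triangular algebroids}\label{sec:tri}
We now compute certain colimits of algebroids whose morphisms all point in one direction. The main point is the familiar principle that gluing collages composes bimodules; compare \cite{AF} for the unenriched case and \cite{HauBimod} for composition of enriched bimodules.

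\begin{defn}\label{def:coend}
  Let $\eE$ be an algebroid on $X$, let $Y\subseteq X$ be a union of components, and let $x,z\in X$. Adding $x$ and $z$ at the ends of a list defines a functor $\Dop_Y\to\Path(x,z)$. The \emph{coend} over $\eE|_Y$ is
  \[ \int^{y\in Y}\eE(x,y)\otimes\eE(y,z):=\colim_{(y_0,\dots,y_k)\in\Dop_Y}\eE(x,y_0)\otimes\eE(y_0,y_1)\otimes\cdots\otimes\eE(y_k,z). \]
  Since $(x,z)$ is terminal in $\Path(x,z)$, it comes with a \emph{composition map} to $\eE(x,z)$.
\end{defn}

\begin{lemma}\label{lem:freecoend}
  If $\eE=\Fr(\Gamma)$, the composition map identifies the coend with the summand of $\colim_\pi\Gamma(\pi)$ indexed by the paths that have a vertex in $Y$.
\end{lemma}
\begin{proof}
  For a path $\sigma=(y_0,\dots,y_m)$, the space of morphisms $\pi\to\sigma$ with $\pi$ varying is $\prod_i\Path(y_{i-1},y_i)^\simeq$. As $\otimes$ preserves colimits in each variable, Proposition~\ref{prop:GH} shows that $\sigma\mapsto\eE(\sigma)$ is the left Kan extension of $\pi\mapsto\Gamma(\pi)$ along $\Path(x,z)^\simeq\to\Path(x,z)$. The coend is thus the colimit of $\Gamma(\pi)$ over the \icat{} of triples
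  \[ \big(\pi\in\Path(x,z)^\simeq,\ \tau\in\Dop_Y,\ \pi\to(x,\tau,z)\big). \]
  We compute this by first projecting to the space $\Path(x,z)^\simeq$. An endpoint-preserving map $[k+2]\to[m]$ is the same as an arbitrary map $[k]\to[m]$. Hence the fibre over $\pi=(y_0,\dots,y_m)$ is $(\simp_{/J})^{\op}$, where $J=\{i: y_i\in Y\}$. This is weakly contractible if $J$ is non-empty, and empty otherwise.
\end{proof}

\begin{defn}
  A graph or algebroid $\eE$ on $X_0\amalg\dots\amalg X_n$ is \emph{triangular} if $\eE(x,y)\simeq\emptyset$ whenever $x\in X_i$, $y\in X_j$ and $i>j$. A path is \emph{monotone} if it has no step from $X_i$ to $X_j$ with $i>j$.
\end{defn}

\begin{observation}\label{obs:tri}
  For a triangular graph $\Gamma$ we have $\Gamma(\pi)\simeq\emptyset$ unless $\pi$ is monotone. So $\Fr(\Gamma)$ is triangular, and $\Fr(\Gamma|_Y)\simeq\Fr(\Gamma)|_Y$ for $Y=X_i\amalg X_{i+1}\amalg\dots\amalg X_j$. Consequently the resolution of a triangular algebroid consists of triangular algebroids, and it commutes with restriction to such $Y$.
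\end{observation}

\begin{propn}\label{prop:push}
  Let $\eE'$ and $\eE''$ be triangular algebroids on $X_0\amalg X_1$ and $X_1\amalg X_2$, with a common restriction $\eD$ to $X_1$, and let $\eP=\eE'\amalg_{\eD}\eE''$. Then $\eP$ is triangular on $X_0\amalg X_1\amalg X_2$, the maps from $\eE'$ and $\eE''$ are fully faithful, and
  \[ \int^{y\in X_1}\eP(x,y)\otimes\eP(y,z)\xrightarrow{\ \sim\ }\eP(x,z)\qquad\text{for }x\in X_0,\ z\in X_2. \]
\end{propn}
\begin{proof}
  By Lemma~\ref{lem:colim}, $\eP$ is the realization of the free algebroids on the graphs
  \[ \Theta_k=\Gamma_k\eE'\amalg_{\Gamma_k\eD}\Gamma_k\eE''. \]
  By Observation~\ref{obs:tri}, both $\Gamma_k\eE'$ and $\Gamma_k\eE''$ restrict to $\Gamma_k\eD$ on $X_1$. Hence $\Theta_k$ is triangular, restricts to $\Gamma_k\eE'$ and $\Gamma_k\eE''$, and is initial on $X_0\times X_2$. It follows that $\Fr(\Theta_k)$ is triangular and that the maps to it from $\eE'_k$ and $\eE''_k$ are fully faithful.

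  A path $\pi$ from $x$ to $z$ that avoids $X_1$ has a step from $X_0$ to $X_2$, so $\Theta_k(\pi)\simeq\emptyset$. By Lemma~\ref{lem:freecoend} the composition map for $\Fr(\Theta_k)$ is therefore an equivalence. All three properties pass to the realization, since this is computed on Hom objects and the tensor product functors $\uU^{\times m}\to\uU$ preserve sifted colimits.
\end{proof}

\begin{cor}\label{cor:push}\
  \begin{enumerate}[(i)]
  \item The inclusions into a coproduct of two algebroids are fully faithful, and the Hom objects between different summands are initial.
  \item A triangular algebroid $\eE$ on $X_0\amalg X_1\amalg X_2$ is the pushout of $\eE|_{X_0\amalg X_1}$ and $\eE|_{X_1\amalg X_2}$ over $\eE|_{X_1}$ if and only if $\int^{y\in X_1}\eE(x,y)\otimes\eE(y,z)\to\eE(x,z)$ is an equivalence for all $x\in X_0$ and $z\in X_2$.
  \end{enumerate}
\end{cor}
\begin{proof}
  Part (i) is the case $X_1=\emptyset$ of Proposition~\ref{prop:push}. In (ii), the map $\eP\to\eE$ from the pushout is an equivalence on objects and on all Homs outside $X_0\times X_2$. It therefore induces an equivalence on the coends, so that $\eP(x,z)\to\eE(x,z)$ is identified with the composition map of $\eE$.
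\end{proof}

\begin{propn}\label{prop:wc}
  Let $K$ be small and weakly contractible, and let $(\eE^i)_{i\in K}$ be a diagram of triangular algebroids on a fixed space $X_0\amalg X_1$. Suppose that its transition maps restrict to equivalences on $X_0$ and on $X_1$. Then $\colim_i\eE^i$ is computed on Hom objects.
\end{propn}
\begin{proof}
  Let $(\Gamma^i)$ be a diagram of graphs with the same properties. We claim that
  \[ \colim_i\,(\Gamma^i(\pi))\simeq(\colim_i\Gamma^i)(\pi) \]
  for every path $\pi$. If $\pi$ is not monotone then both sides are initial. Otherwise $\pi$ has at most one step from $X_0$ to $X_1$. The other tensor factors are diagrams of equivalences, hence constant as $K$ is weakly contractible, and the claim follows.

  Thus $G\Fr$ preserves the colimit of $(\Gamma^i)$. The diagram $(G\Fr\Gamma^i)$ again has the stated properties by Observation~\ref{obs:tri}, so this applies to $(\Gamma_k\eE^i)$ for every $k$. We get $G(\colim_i\eE^i_k)\simeq\colim_iG\eE^i_k$, and conclude by taking realizations.
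\end{proof}

\section{Algebroids as Segal presheaves}\label{sec:seg}
In this section we recall the presheaf description of algebroids and use it to define enriched simplices. Since $\uU$ may be large, we work with presheaves of large spaces, denoted $\LPSh$.

\begin{notation}
  Let $\widehat\uU\subseteq\LPSh(\uU)$ consist of the presheaves that take small colimits to limits. This is a monoidal localization for Day convolution, and we write $\ell$ for the localization functor. The Yoneda embedding $\uU\to\widehat\uU$ is monoidal and preserves small colimits; see \cite[\S4.8.1]{HA} and \cite[\S\S8--9]{Hau}. We allow algebroids in $\widehat\uU$ and $\LPSh(\uU)$ to have large spaces of objects, and obtain full inclusions
  \[ \Algd(\uU)\subseteq\Algd(\widehat\uU)\subseteq\Algd(\LPSh(\uU)). \]
  The first preserves small colimits by the formula of Lemma~\ref{lem:colim}. The second has a left adjoint $\ell_*$, which applies $\ell$ to each Hom object.
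\end{notation}

Let $\uU_\otimes\to\simp$ be the cartesian fibration describing the monoidal structure. Its objects over $[n]$ are written $[n](\bfu)$ with $\bfu=(u_1,\dots,u_n)$. The cartesian morphism over $\alpha\colon[m]\to[n]$ is $[m](\alpha^*\bfu)\to[n](\bfu)$, where $(\alpha^*\bfu)_j=u_{\alpha(j-1),\alpha(j)}$. A presheaf $\Phi$ on $\uU_\otimes$ is a \emph{Segal presheaf} if all the maps
\[ \Phi([n](\bfu))\to\Phi([1](u_1))\times_{\Phi([0])}\cdots\times_{\Phi([0])}\Phi([1](u_n)) \]
are equivalences.

\begin{propn}[{\cite[\S4.5]{GH}, \cite[\S5]{Hau}}]\label{prop:seg}
  The \icat{} of Segal presheaves on $\uU_\otimes$ is equivalent to $\Algd(\LPSh(\uU))$. The algebroid corresponding to $\Phi$ has space of objects $\Phi([0])$, and its Hom presheaf $\Phi(x,y)$ takes $u$ to the fibre of $\Phi([1](u))\to\Phi([0])^{2}$ at $(x,y)$.
\end{propn}

In particular we have a fully faithful functor $N\colon\Algd(\widehat\uU)\to\LPSh(\uU_\otimes)$. The fibre of $N\eE([m](\bfu))$ at a list of objects $(x_0,\dots,x_m)$ is
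\begin{equation}\label{eq:nerve}
  \prod_{j=1}^m\Map(u_j,\eE(x_{j-1},x_j)).
\end{equation}

\begin{defn}
  The presheaf represented by $[n](\bfu)$ is a Segal presheaf with objects $0,\dots,n$. Its Hom presheaf from $i$ to $j$ is represented by $u_{i,j}$ if $i\le j$, and is empty otherwise. Let $\Delta^n(\bfu)$ be its image under $\ell_*$. This lies in $\Algd(\uU)$, with Hom objects $u_{i,j}$ for $i\le j$ and $\emptyset$ for $i>j$, and we have natural equivalences
  \[ \Map(\Delta^n(\bfu),\eE)\simeq N\eE([n](\bfu)). \]
  The map $\Delta^m(\alpha^*\bfu)\to\Delta^n(\bfu)$ is an equivalence on the Homs from $i$ to $j$ for $i\le j$, and it is fully faithful if $\alpha$ is injective.
\end{defn}

\begin{observation}\label{obs:elem}
  From \eqref{eq:nerve} we read off the following colimits in $\Algd(\uU)$, which we call \emph{elementary}:
  \begin{itemize}
  \item[(E1)] $\Delta^0\amalg\Delta^0\simeq\Delta^1(\emptyset)$;
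  \item[(E2)] $\colim_{i\in K}\Delta^1(u^i)\simeq\Delta^1(\colim_{i\in K}u^i)$ for $K$ small and weakly contractible;
  \item[(E3)] $\Delta^1(u)\amalg_{\Delta^0}\Delta^1(u')\simeq\Delta^2(u,u')$.
  \end{itemize}
  We also see that $\Delta^0$ is free on a vertex and that $\Delta^1(u)$ is free on an edge labelled by $u$. Any graph $\Gamma$ on $X$ is obtained from the edgeless graph on $X$ by attaching the family of edges $\Gamma(x,y)$ indexed by $X\times X$. By Observation~\ref{obs:res}, the objects $\Delta^0$ and $\Delta^1(u)$ therefore generate $\Algd(\uU)$ under small colimits.
\end{observation}

\section{Homwise functors and colimits: the algebroid case}\label{sec:main}
We can now state and prove the general criterion. Let $\eB$ be either an algebroid in $\uW$ or the terminal algebroid in $\widehat\uW$, and put $Z=\ob\eB$. In the second case $Z$ is a point, and $\Algd(\uW)_{/\eB}$ and $\uW_{/\eB(b,b')}$ mean $\Algd(\uW)$ and $\uW$.

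\begin{defn}
  A functor $T\colon\Algd(\uW)_{/\eB}\to\Algd(\uU)$ is \emph{homwise} if there are a map of small spaces $X\to Z$ and a natural equivalence $\ob T\eC\simeq X\times_Z\ob\eC$ with the following property. For $\phi\colon\eC\to\eC'$ over $\eB$ and objects $(x,c),(x',c')$ of $T\eC$, the map
  \[ T\eC((x,c),(x',c'))\to T\eC'((x,\phi c),(x',\phi c')) \]
  is an equivalence whenever $\eC(c,c')\to\eC'(\phi c,\phi c')$ is one.
\end{defn}

\begin{observation}\label{obs:homwise}
  A homwise functor preserves fully faithful morphisms. For $x\in X_b$ and $x'\in X_{b'}$ define
  \[ T_{x,x'}\colon\uW_{/\eB(b,b')}\to\uU,\qquad T_{x,x'}(w)=T\Delta^1(w)((x,0),(x',1)). \]
  Applying the definition to $\Delta^1(\eC(c,c'))\to\eC$ gives
  \[ T\eC((x,c),(x',c'))\simeq T_{x,x'}(\eC(c,c')). \]
  Suppose that all the $T_{x,x'}$ preserve initial objects. Then for any $\Delta^n(\bfw)\to\eB$ with vertices $b_0,\dots,b_n$, the algebroid $T\Delta^n(\bfw)$ is triangular on $X_{b_0}\amalg\dots\amalg X_{b_n}$.
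\end{observation}

\begin{thm}\label{thm:main}
  For a homwise functor $T$ the following are equivalent:
  \begin{enumerate}[(i)]
  \item $T$ preserves colimits.
  \item $T$ preserves the elementary colimits over $\eB$.
  \item Every $T_{x,x'}$ preserves colimits. Moreover, for every $\Delta^2(w,w')\to\eB$ with vertices $b_0,b_1,b_2$ and all $x\in X_{b_0}$, $z\in X_{b_2}$, the composition map
  \begin{equation}\label{eq:cond}
    \int^{y\in X_{b_1}}T_{x,y}(w)\otimes T_{y,z}(w')\to T_{x,z}(w\otimes w')
  \end{equation}
  of the algebroid $T\Delta^2(w,w')$ is an equivalence.
  \end{enumerate}
\end{thm}

The proof needs two preliminary results. The first says that $T$ is determined by its values on simplices.

\begin{propn}\label{prop:dense}
  Suppose $T$ is homwise and all $T_{x,x'}$ preserve initial objects. Then for $\eC\in\Algd(\uW)_{/\eB}$ and $\eD\in\Algd(\uU)$ the canonical map
  \[ \Map(T\eC,\eD)\to\lim_{\Delta^n(\bfw)\to\eC}\Map(T\Delta^n(\bfw),\eD) \]
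  is an equivalence, where the limit is over $((\uW_\otimes)_{/N\eC})^{\op}$.
\end{propn}
\begin{proof}
  For $\sigma\colon\Delta^n(\bfw)\to\eC$, let $T^+\sigma\subseteq NT\Delta^n(\bfw)$ be the subpresheaf of those simplices whose vertices $(x_0,i_0),\dots,(x_m,i_m)$ satisfy $i_0\le\dots\le i_m$. This is functorial in $\sigma$. It is a Segal presheaf with the same objects as $T\Delta^n(\bfw)$. Its Hom presheaves are also the same, except that from $(x,i)$ to $(x',j)$ with $i>j$ it has the empty presheaf instead of the presheaf represented by $\emptyset$. The inclusion is therefore inverted by $\ell_*$, so
  \[ \Map(T\Delta^n(\bfw),\eD)\simeq\Map(T^+\sigma,N\eD). \]
  It now suffices to show that $\colim_\sigma T^+\sigma\to NT\eC$ is an equivalence of presheaves.

  We evaluate at $[m](\bfu)$ and take fibres over a list $(x_0,c_0),\dots,(x_m,c_m)$ of objects of $T\eC$. Let $\uJ\to(\uW_\otimes)_{/N\eC}$ be the left fibration whose fibre at $\sigma$ is the space of maps $\alpha\colon[m]\to[n]$ in $\simp$ together with identifications $\sigma\alpha(j)\simeq c_j$. Since colimits of spaces are universal, \eqref{eq:nerve} identifies the map on fibres with
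  \begin{equation}\label{eq:fibre}
    \colim_{(\sigma,\alpha)\in\uJ}\Psi(\sigma,\alpha)\to\prod_{j=1}^m\Map\big(u_j,T\eC((x_{j-1},c_{j-1}),(x_j,c_j))\big),
  \end{equation}
  where
  \[ \Psi(\sigma,\alpha)=\prod_{j=1}^m\Map\big(u_j,T\Delta^n(\bfw)((x_{j-1},\alpha(j-1)),(x_j,\alpha(j)))\big). \]

  Let $\uJ_0\subseteq\uJ$ be the full subcategory where $\alpha$ is the identity of $[m]$. Its inclusion has a right adjoint $r$, whose counit at $(\sigma,\alpha)$ is the cartesian morphism $[m](\alpha^*\bfw)\to[n](\bfw)$. Because $T$ is homwise, $\Psi$ inverts these counits, so $\Psi\simeq\Psi|_{\uJ_0}\circ r$. Right adjoints are cofinal, so we may compute the colimit in \eqref{eq:fibre} over $\uJ_0$.

  Finally, $\uJ_0\simeq\prod_j\uW_{/\eC(c_{j-1},c_j)}$ by \eqref{eq:nerve}. This has a terminal object, given by $w_j=\eC(c_{j-1},c_j)$. The map from the value of $\Psi$ at this object to the target of \eqref{eq:fibre} is an equivalence, again because $T$ is homwise.
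\end{proof}

\begin{lemma}\label{lem:spine}
  If $T$ satisfies condition (iii) of Theorem~\ref{thm:main}, then for every $\Delta^n(\bfw)\to\eB$ with $n\ge1$ we have
  \[ T\Delta^1(w_1)\amalg_{T\Delta^0}\cdots\amalg_{T\Delta^0}T\Delta^1(w_n)\xrightarrow{\ \sim\ }T\Delta^n(\bfw). \]
\end{lemma}
\begin{proof}
  By induction it is enough to show, for $n\ge2$, that $T\Delta^n(\bfw)$ is the pushout of $T\Delta^{n-1}(w_1,\dots,w_{n-1})$ and $T\Delta^1(w_n)$ over $T\Delta^0$. These are restrictions of $T\Delta^n(\bfw)$, so we can apply Corollary~\ref{cor:push}(ii) to the decomposition
  \[ (X_{b_0}\amalg\dots\amalg X_{b_{n-2}})\amalg X_{b_{n-1}}\amalg X_{b_n}. \]
  Take $x\in X_{b_i}$ with $i\le n-2$ and $z\in X_{b_n}$. The map $\Delta^2(w_{i,n-1},w_n)\to\Delta^n(\bfw)$ with vertices $i,n-1,n$ is fully faithful, and hence so is its image under $T$. This identifies the composition map for $x$ and $z$ with an instance of \eqref{eq:cond}.
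\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Clearly (i) implies (ii). By Corollary~\ref{cor:push}(i) and Observation~\ref{obs:homwise}, $T$ preserves the colimits (E1) if and only if all $T_{x,x'}$ preserve initial objects. Suppose this holds, so that $T$ takes simplices to triangular algebroids. By Proposition~\ref{prop:wc}, $T$ then preserves the colimits (E2) if and only if all $T_{x,x'}$ preserve weakly contractible colimits. By Corollary~\ref{cor:push}(ii), it preserves the colimits (E3) if and only if the maps \eqref{eq:cond} are equivalences. A functor between cocomplete \icats{} preserves colimits precisely when it preserves the initial object and weakly contractible colimits. Thus (ii) and (iii) are equivalent.

  Assume (ii) and (iii), and fix $\eD\in\Algd(\uU)$. As in the usual proof of Conduch\'e's theorem, we write down the nerve that a right adjoint would have to take at $\eD$. The assignment
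  \[ (\Delta^n(\bfw)\to\eB)\mapsto\Map(T\Delta^n(\bfw),\eD) \]
  is a presheaf on $(\uW_\otimes)_{/N\eB}$, and so corresponds to a map $H\to N\eB$ in $\LPSh(\uW_\otimes)$. Proposition~\ref{prop:dense} gives an equivalence
  \begin{equation}\label{eq:adj}
    \Map(T\eC,\eD)\simeq\Map_{/N\eB}(N\eC,H),
  \end{equation}
  natural in $\eC$.

  The Segal maps of $H$ lie over those of $N\eB$, which are equivalences. On fibres they are equivalences by Lemma~\ref{lem:spine}. Hence $H$ is a Segal presheaf.

  Next, let $h,h'\in H([0])$ lie over $b,b'\in Z$. The fibre of $H(h,h')(w)\to\Map(w,\eB(b,b'))$ at a given point is the space of extensions of $(h,h')\colon T\Delta^0\amalg T\Delta^0\to\eD$ to $T\Delta^1(w)$. Since $T$ preserves the colimits (E1) and (E2), the functor
  \[ T\Delta^1(-)\colon\uW_{/\eB(b,b')}\to\Algd(\uU)_{T\Delta^0\amalg T\Delta^0/} \]
  preserves colimits, so these fibres take small colimits in $\uW_{/\eB(b,b')}$ to limits. The base $\Map(-,\eB(b,b'))$ also takes small colimits to limits, and therefore so does $H(h,h')$.

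  We have shown that $H$ is the nerve of an algebroid in $\widehat\uW$. As $\Algd(\uW)\to\Algd(\widehat\uW)$ preserves small colimits, the right-hand side of \eqref{eq:adj} takes small colimits in $\eC$ to limits. Since $\eD$ was arbitrary, this proves (i).
\end{proof}

\section{Homwise functors and colimits: the complete case}\label{sec:complete}
In this section we show that passing to complete algebroids does not change the criterion.

We use the following facts from \cite[\S5]{GH}, which are summarized in \cite[\S2]{Hau}. Let $E^n$ be the algebroid on $\{0,\dots,n\}$ with all Homs $\one$. For any algebroid $\eC$, the simplicial space $\Map(E^\bullet,\eC)$ is a groupoid object, whose colimit is denoted $\iota\eC$. A morphism is \emph{essentially surjective} if it is surjective on $\pi_0\iota$. The \emph{complete} algebroids are those local for $E^1\to E^0$. They form a reflective subcategory $\Cat(\uU)$, and the localization $L$ inverts exactly the fully faithful and essentially surjective morphisms \cite[Theorem 5.6.6]{GH}. We call these \emph{local equivalences}. We also use that $\iota$ takes fully faithful morphisms to monomorphisms \cite[\S10]{Hau}.

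Assume now that $\eB$ is complete; this includes the terminal case.

\begin{lemma}\label{lem:loc}
  A homwise functor $T\colon\Algd(\uW)_{/\eB}\to\Algd(\uU)$ preserves local equivalences.
\end{lemma}
\begin{proof}
  Let $\phi\colon\eC\to\eC'$ be a local equivalence over $\eB$. Then $T\phi$ is fully faithful. Given an object $(x,c')$ of $T\eC'$, choose a map $E^1\to\eC'$ that takes $1$ to $c'$ and $0$ to an object $\phi(c)$. As $\eB$ is complete, the composite $E^1\to\eB$ factors through $E^0$. So $E^1\to E^0$ is a fully faithful morphism over $\eB$, and $\iota TE^1\to\iota TE^0$ is a monomorphism.

  The objects $(x,0)$ and $(x,1)$ have the same image in $TE^0$, and hence lie in the same component of $\iota TE^1$. Mapping to $T\eC'$, we see that $(x,c')$ lies in the same component of $\iota T\eC'$ as an object over $\phi(c)$. Such an object is in the image of $T\phi$.
\end{proof}

\begin{propn}\label{prop:complete}
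  A homwise functor $T$ preserves colimits if and only if the induced functor $\overline T=LT\colon\Cat(\uW)_{/\eB}\to\Cat(\uU)$ does.
\end{propn}
\begin{proof}
  By Lemma~\ref{lem:loc} we have $\overline TL\simeq LT$ on $\Algd(\uW)_{/\eB}$. Thus $\overline T$ preserves colimits if and only if, for every small diagram $(\eC^i)$ in $\Algd(\uW)_{/\eB}$, the map
  \[ \colim_iT\eC^i\to T(\colim_i\eC^i) \]
  is a local equivalence. This map is always an equivalence on spaces of objects, since $\ob$ and $X\times_Z-$ preserve colimits. If it is a local equivalence then it is also fully faithful, and hence an equivalence.
\end{proof}

\section{Tensor products and colimits: the general case}\label{sec:tens}
We now specialize to tensor products. Algebroids $\eA$ in $\uV$ and $\eC$ in $\uW$ have an external product $\eA\boxtimes\eC$ in $\uV\times\uW$, given by the fibre product over $\Dop$ of the two algebras \cite[\S3]{Hau}. For a lax monoidal functor $F\colon\uV\times\uW\to\uU$ we set
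\[ \eA\boxtimes_F\eC=F_*(\eA\boxtimes\eC),\qquad \eA\otimes_F\eC=L(\eA\boxtimes_F\eC). \]
The same definitions apply to functors of more than two variables.

\begin{proof}[Proof of Theorem~\ref{thmA}]
  The functor $T=\eA\boxtimes_F-$ is homwise, with $\eB$ terminal, $X=\ob\eA$ and $T_{x,z}=F(\eA(x,z),-)$. Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:complete}.
\end{proof}

\begin{ex}
  Take $\uV$ and $\eA$ to be trivial. Then change of enrichment along a lax monoidal functor $F\colon\uW\to\uU$ preserves colimits if and only if $F$ does and the maps $F(w)\otimes_{F(\one)}F(w')\to F(w\otimes w')$ are equivalences.
\end{ex}

To treat all variables at once, we first reduce to the simplices $\Delta^n(\bfv)$ with $n\le2$, which we call \emph{test simplices}.

\begin{propn}\label{prop:test}
  Let $\uV_1,\dots,\uV_r$ be cocompletely monoidal and let $F\colon\uV_1\times\dots\times\uV_r\to\uU$ be lax monoidal. The following are equivalent:
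  \begin{enumerate}[(i)]
  \item $\boxtimes_F$ preserves colimits in each variable.
  \item $\otimes_F$ preserves colimits in each variable.
  \item $\boxtimes_F$ preserves colimits in each variable whenever all other arguments are test simplices.
  \end{enumerate}
\end{propn}
\begin{proof}
  The functor $\boxtimes_F$ is homwise in each variable. By Lemma~\ref{lem:loc}, completing any of its arguments does not change the completion of its value. So (i) and (ii) are equivalent by Proposition~\ref{prop:complete}, and (i) clearly implies (iii).

  Assume (iii). We show that $\boxtimes_F$ preserves colimits in any one variable by induction on the number $k$ of the remaining arguments that are not test simplices. The case $k=0$ is the assumption. For $k>0$, consider the $i$th variable, and choose $j\ne i$ such that the $j$th argument $\eA_j$ is not a test simplex. By Theorem~\ref{thm:main} it suffices to treat an elementary colimit in the $i$th variable. All objects of such a colimit diagram, including its cone point, are test simplices.

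  Regard the comparison map for this colimit as a natural transformation in $\eA_j$. Its source and target preserve colimits in $\eA_j$, by the inductive hypothesis for the $j$th variable. It is an equivalence when $\eA_j$ is replaced by $\Delta^0$ or $\Delta^1(v)$, by the inductive hypothesis for the $i$th variable. These objects generate $\Algd(\uV_j)$ under colimits (Observation~\ref{obs:elem}), so it is an equivalence for every $\eA_j$.
\end{proof}

It remains to compute the coends for simplices. Let $\uV$ be cocompletely monoidal and $F\colon\uV\times\uW\to\uU$ lax monoidal, and recall that $R=F(\one,\one)$.

\begin{construction}\label{con:cube}
  Consider the diagram of Definition~\ref{def:coend} for $\Delta^n(\bfv)\boxtimes_F\Delta^2(w,w')$, with $x=(0,0)$, $z=(n,2)$ and $Y=\{0,\dots,n\}\times\{1\}$. Its restriction to the weakly increasing lists is the functor $(\simp_{/[n]})^{\op}\to\uU$ given by
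  \begin{equation}\label{eq:bar}
    (y_0\le\dots\le y_k)\mapsto F(v_{0,y_0},w)\otimes F(v_{y_0,y_1},\one)\otimes\cdots\otimes F(v_{y_k,n},w'),
  \end{equation}
  and it has a cocone with vertex $F(v_{0,n},w\otimes w')$.

  Taking images defines a functor from $\simp_{/[n]}$ to the poset of non-empty subsets $S\subseteq[n]$. This is a cartesian fibration: the transport to $S'\subseteq S$ deletes the entries outside $S'$. Its fibre at $S$ is $\prod_{s\in S}\simp$. The left Kan extension of \eqref{eq:bar} along the opposite functor is therefore computed by colimits over the fibres. On the fibre at $S$, the diagram \eqref{eq:bar} is the multisimplicial bar construction over $R$ whose colimit is \eqref{eq:cube}. This Kan extension, together with the induced cocone, is the cube $Q_n(\bfv;w,w')$. By construction it is cocartesian if and only if the cocone on \eqref{eq:bar} is a colimit.
\end{construction}

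\begin{lemma}\label{lem:cube}
  Suppose $F$ preserves colimits in each variable. Then $\Delta^n(\bfv)\boxtimes_F-$ preserves colimits if and only if $Q_{j-i}(v_{i+1},\dots,v_j;w,w')$ is cocartesian for all $0\le i\le j\le n$ and $w,w'\in\uW$.
\end{lemma}
\begin{proof}
  We examine the composition map of Theorem~\ref{thmA} for the objects $i$ and $j$. Since $F(\emptyset,-)\simeq\emptyset$, the diagram defining the coend takes a list $(y_0,\dots,y_k)$ to $\emptyset$ unless $i\le y_0\le\dots\le y_k\le j$. If $i>j$ then the source and target of the composition map are both initial.

  If $i\le j$, the lists satisfying these inequalities form a full subcategory with no morphisms to any other list. The diagram is therefore left Kan extended from this subcategory. There it agrees with \eqref{eq:bar} for $(v_{i+1},\dots,v_j)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
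  Conditions (i) and (ii) are equivalent by Proposition~\ref{prop:test}. They imply that $F(v,-)$ preserves colimits, by Theorem~\ref{thmA} for $\eA=\Delta^1(v)$, and symmetrically that $F(-,w)$ does. When $F$ preserves colimits in each variable, Lemma~\ref{lem:cube} and its mirror image identify condition (iii) of Proposition~\ref{prop:test} with the condition on the cubes.
\end{proof}

\begin{remark}
  If $\uV$ is an $\mathcal O$-monoid in monoidal \icats{} and lax monoidal functors, the operations of the induced $\mathcal O$-monoidal structure on $\Algd(\uV)$ have the form $\boxtimes_F$ \cite[\S3]{Hau}. For cocompletely monoidal $\uV$, Proposition~\ref{prop:test} and Theorem~\ref{thmA} thus decide when this structure is compatible with colimits. In particular, if a presentably monoidal $\uV$ is duoidal with second product $F$, then the adjoint functor theorem shows that $\otimes_F$ is closed on both sides on $\Cat(\uV)$ exactly when Theorem~\ref{thmB}(iii) holds.
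\end{remark}

\section{Tensor products and colimits: the normal case}\label{sec:normal}
In this section we make Theorem~\ref{thmB} more explicit and show that it is sharp. We assume that $F$ preserves colimits in each variable and is \emph{normal}, meaning that $\one\to F(\one,\one)$ is an equivalence. The tensor products in \eqref{eq:cube} are then ordinary ones. Write $f=F(-,\one)$ and $g=F(\one,-)$, and consider the structure maps
\[ \rho_{v,w}\colon f(v)\otimes g(w)\to F(v,w),\qquad \lambda_{v,w}\colon g(w)\otimes f(v)\to F(v,w). \]

\begin{observation}\label{obs:normal}
  The conditions on $Q_0$ and $Q_0^t$ say that $g$ and $f$ are strong monoidal. The square $Q_1(v;w,w')$ is
  \[
    \begin{tikzcd}
      g(w)\otimes f(v)\otimes g(w') \arrow{r}{\lambda\otimes\mathrm{id}} \arrow{d}[swap]{\mathrm{id}\otimes\rho} & F(v,w)\otimes g(w') \arrow{d} \\
      g(w)\otimes F(v,w') \arrow{r} & F(v,w\otimes w').
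    \end{tikzcd}
  \]
  In the cube $Q_2(v_1,v_2;w,w')$, the face of subsets not containing $1$ is $Q_1(v_1\otimes v_2;w,w')$. The opposite face is the square obtained by tensoring the arrows $\lambda_{v_1,w}$ and $\rho_{v_2,w'}$.
\end{observation}

\begin{cor}\label{cor:half}
  Consider the following condition:
  \begin{itemize}
  \item[$(*)$] $f$ and $g$ are strong monoidal, and at least one of the natural transformations $\rho$ and $\lambda$ is an equivalence.
  \end{itemize}
  If $(*)$ holds then $\boxtimes_F$ and $\otimes_F$ preserve colimits in each variable. The converse is true if $\uU$ is stable and tensor products of non-zero objects in $\uU$ are non-zero, for instance if $\uU$ is the derived \icat{} of a field.
\end{cor}
\begin{proof}
  Assume $(*)$. By exchanging the variables we may suppose that $\rho$ is an equivalence. By associativity, the structure maps
  \[ F(v,w)\otimes g(w')\to F(v,w\otimes w'),\qquad f(v)\otimes F(v',w)\to F(v\otimes v',w) \]
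  are then equivalences too. An edge of $Q_n$ that deletes the element $n$ is either a map of the first kind or a component of $\rho$ tensored with an identity. Likewise, an edge of $Q^t_n$ that deletes $0$ is either a map of the second kind or comes from $\rho$. A cube whose edges in one direction are all equivalences is cocartesian, so Theorem~\ref{thmB} applies.

  Conversely, suppose that $\uU$ is as stated and that the cubes are cocartesian. Then $f$ and $g$ are strong monoidal. Since $Q_2$ and its face $Q_1$ have zero total cofibre, so does the opposite face. By Observation~\ref{obs:normal} this means that
  \[ \cofib(\lambda_{v_1,w})\otimes\cofib(\rho_{v_2,w'})\simeq0 \]
  for all $v_1,v_2,w,w'$. If some component of $\lambda$ is not an equivalence, then every component of $\rho$ must be one.
\end{proof}

In the next two examples $k$ is a field, and $\uV=\uW$ is the ordinary category of $\mathbb N$-graded $k$-vector spaces.

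\begin{ex}\label{ex:q}
  Let $\uU=\uV$ and $q\in k$. The functor $F(v,w)=v\otimes w$ is lax monoidal via
  \[ (a\otimes b)\otimes(a'\otimes b')\mapsto q^{|b||a'|}(a\otimes a')\otimes(b\otimes b'), \]
  where $0^0=1$; this comes from the $q$-twisted lax braiding of \cite{AM}. Here $f$, $g$ and $\rho$ are identities, so $\otimes_F$ preserves colimits in each variable for every $q$. For $q=0$ the functor $F$ is not strong monoidal.
\end{ex}

\begin{ex}\label{ex:sharp}
  The cubes with $n=2$ cannot be omitted from Theorem~\ref{thmB}. Give $k[s,t]$ the bigrading with $|s|=(1,0)$ and $|t|=(0,1)$. Let $I$ be the free $k[s,t]$-bimodule on a generator $e$ of bidegree $(1,1)$, and let $M=k[s,t]\oplus I$ be the square-zero extension. With $\uU$ the category of vector spaces, multiplication in $M$ makes
  \[ F(v,w)=\bigoplus_{a,b}M_{a,b}\otimes v_a\otimes w_b \]
  a normal lax monoidal functor that preserves colimits in each variable. The functors $f$ and $g$ are strong monoidal.

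  It is enough to check $Q_1$ when $v,w,w'$ are one-dimensional, say of degrees $a,b,b'$. The condition is then that the map
  \[ I_{a,b}\oplus I_{a,b'}\to I_{a,b+b'},\qquad(m,m')\mapsto mt^{b'}+t^bm', \]
  is an isomorphism. The target has a basis of monomials $s^it^je\,s^{i'}t^{j'}$ with $i+i'=a-1$ and $j+j'=b+b'-1$. For each of these exactly one of $j'\ge b'$ and $j\ge b$ holds, so the map is indeed an isomorphism. By symmetry the squares $Q_1^t$ are cocartesian as well.

  Now consider $Q_2$ with all four arguments one-dimensional of degree $1$, and grade it by the number of occurrences of $e$. In weight $2$ every vertex vanishes except $M_{1,1}\otimes M_{1,1}$ at the subset $\{1\}$, which contributes $e\otimes e$. This element is non-zero in the colimit of the punctured cube and maps to zero in $M_{2,2}$. So $Q_2$ is not cocartesian.
\end{ex}

\section{Exponentiable functors}\label{sec:exp}
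We finish by applying the criterion to pullbacks. Let $\uV$ be presentably monoidal, so that $\Cat(\uV)$ is presentable \cite[\S5]{GH}. A morphism is \emph{exponentiable} if pullback along it has a right adjoint. In a presentable \icat{} this holds if and only if pullback along it preserves colimits.

\begin{proof}[Proof of Theorem~\ref{thmC}]
  Segal presheaves are closed under limits, and representable presheaves on $\uV$ are closed under pullbacks. By Proposition~\ref{prop:seg}, pullbacks in $\Algd(\uV)$ are therefore computed on spaces of objects and on Hom objects. Hence
  \[ T=\eA\times_{\eB}-\colon\Algd(\uV)_{/\eB}\to\Algd(\uV) \]
  is homwise, with $X=\ob\eA$ and $T_{x,z}(w)=\eA(x,z)_w$. Its value at $b\colon\Delta^0\to\eB$ is $\eA_b$.

  Complete algebroids are closed under limits, so $\overline T$ is the pullback functor of $\Cat(\uV)$. Thus $p$ is exponentiable if and only if $\overline T$ preserves colimits. By Proposition~\ref{prop:complete} this is equivalent to condition (iii) of Theorem~\ref{thm:main}, whose two parts are (a) and (b).
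\end{proof}

\begin{remark}
  Given (a), both sides of (b) preserve colimits in $w$ and in $w'$. It is then enough to check (b) for $w$ and $w'$ in a set that generates $\uV$ under colimits. For $\uV=\Spc$ we can take $w=w'=*$, and (b) becomes the usual requirement that \icats{} of factorizations be weakly contractible. If $\uV$ is the \icat{} of $(\infty,n-1)$-categories we can take $w$ and $w'$ to be cells, which describes the exponentiable functors of $(\infty,n)$-categories by induction on $n$.
\end{remark}

The product functor $\times\colon\uV\times\uV\to\uV$ is right adjoint to the diagonal, which is monoidal. It is therefore lax monoidal, and the induced adjunction on algebroids shows that $\boxtimes_\times$ is the cartesian product. Theorem~\ref{thmB} now gives:

\begin{cor}
  For a presentably monoidal \icat{} $\uV$, the \icat{} $\Cat(\uV)$ is cartesian closed if and only if $\uV$ is cartesian closed and the cubes $Q_0$, $Q_1$ and $Q_2$ for $F=\times$ are cocartesian. \qed
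\end{cor}

\begin{remark}
  If $\uV$ is a quantale, the condition on $Q_1$ is the identity
  \[ v\wedge(w\otimes w')=\big((v\wedge w)\otimes(\one\wedge w')\big)\vee\big((\one\wedge w)\otimes(v\wedge w')\big) \]
  found by Stubbe and Yu \cite{SY}. Taking $v=\one$ gives the condition on $Q_0$. It also implies the condition on $Q_2$, because colimits in a poset are joins and the face $Q_1(v_1\otimes v_2;w,w')$ already attains the required join. This is why the obstruction of Example~\ref{ex:sharp} does not appear for quantales.
\end{remark}

\end{document}
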